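\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\WR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}

\title[Canonical dimension of Weil transfers]
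{Canonical dimension of Weil transfers\\ of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Canonical dimension, Weil transfer, central simple algebras, generically free actions.
{\em Mathematics Subject Classification:} 14L17; 16K50}


\begin{document}

\begin{abstract}
Let $L/F$ be a normal field extension, separable or not, whose degree is a power of a prime $p$.
Let $X$ be a product of generalized Severi-Brauer varieties of arbitrary $p$-primary division $L$-algebras.
We compute the absolute canonical dimension of the Weil transfer of $X$ and show that it equals the canonical $p$-dimension.
For a single factor we also treat separable extensions whose normal closure has $p$-power degree, with no exception when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth geometrically integral variety over a field $F$ and let $p$ be a prime.
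The {\em canonical dimension} $\cdim Y$, \cite{BR}, is the smallest dimension of a closed subvariety of $Y$ receiving a rational map from $Y$.
If the source of the map may be replaced by an integral variety which is generically finite over $Y$ of degree prime to $p$, one gets the {\em canonical $p$-dimension} $\cdim_pY$, \cite{KM1}.
One calls $Y$ {\em incompressible} if $\cdim Y=\dim Y$, and {\em $p$-incompressible} if $\cdim_pY=\dim Y$.

Let $L/F$ be a finite field extension and $D$ a central division $L$-algebra of $p$-power degree.
For a divisor $q$ of $\deg D$, let $X(q;D)$ be the variety of right ideals of reduced dimension $q$ in $D$.
Karpenko proved that the Weil transfer $\WR_{L/F}X(q;D)$ is $p$-incompressible if $L=F$, \cite{K2}, and also if $p=2$, $L/F$ is separable quadratic, and the norm algebra of $D$ is trivial, \cite[Theorem 1.1]{K1}.
For $q=1$, he also found the canonical $2$-dimension without the norm condition, \cite[\S5]{K1}.
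Karpenko and Reichstein \cite[Theorem 11.2]{KR} proved $p$-incompressibility for Galois $p$-extensions and {\em balanced} $D$, meaning that every conjugate of $D$ is Brauer-equivalent to a power of $D$.
Further results on products, on non-Galois separable extensions, and on quadratic extensions are in \cite{K3}, and a general criterion of $p$-incompressibility for products is in \cite{K4}.

These results are $p$-local and assume separability.
They give the absolute canonical dimension when the variety is $p$-incompressible, or can be replaced by a $p$-incompressible one.
To determine it in general, one has to construct rational self-maps with small image.
We do this here, with no condition on the conjugates of the algebras, and we allow inseparable extensions.

Let $D_1,\dots,D_s$ be central division $L$-algebras of $p$-power degrees, let $q_k$ divide $\deg D_k$, and put
\begin{equation}\label{XY}
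X=X(q_1;D_1)\times\dots\times X(q_s;D_s),\qquad Y=\WR_{L/F}X.
\end{equation}
We call a factor of $X$ {\em redundant} if its transfer has a point over the function field of the transfer of the product of the other factors.
For $s=1$ this just means $q_1=\deg D_1$.
Redundant factors can be deleted one at a time without changing $\cdim Y$ or $\cdim_pY$ (Lemma \ref{fields}).

Assume that $L/F$ is normal and put $\Gamma=\Aut(L/F)$.
We write Brauer groups additively.
A {\em weight} is an element $a=(a_{k\gamma})$ of $\Z[\Gamma]^s$. We put
$$
aD=\sum_{k,\gamma}a_{k\gamma}\,\gamma D_k\in\Br L,\qquad
\rho(a)=\ind(aD)\prod_{k,\gamma}\frac{q_k}{\gcd(q_k,a_{k\gamma})},
$$
and define $\eps(a)\in\Z^s$ by $\eps_k(a)=\sum_\gamma a_{k\gamma}$.
Weights $a^1,\dots,a^s$ form a {\em basis} if $\det(\eps_k(a^j))$ is prime to $p$.
Here is our main result.

\begin{thm}\label{main}
Let $L/F$ be a normal field extension of $p$-power degree and let $Y$ be as in \eqref{XY}.
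Then $\cdim Y=\cdim_pY$.
If no factor of $X$ is redundant, then
$$
\cdim Y=[L:F]\cdot\Big(\min\sum_{j=1}^s\rho(a^j)-\sum_{k=1}^sq_k^2\Big),
$$
where the minimum is taken over all bases $a^1,\dots,a^s$.
\end{thm}

Thus, for $q<\deg D$, the variety $\WR_{L/F}X(q;D)$ is incompressible if and only if $\rho(a)\geq q\deg D$ for all $a$ with $p\nmid\eps(a)$.
If $D$ is balanced, then $aD$ is a prime-to-$p$ multiple of $D$ for such $a$, and we recover the theorems of \cite{K1} and \cite{KR}.
The condition also holds for every $D$ if $L/F$ is purely inseparable.

For a separable quadratic extension with automorphism $\sigma$, a weight with odd $\eps(a)$ can be brought to the form $1+b\sigma$ with $b$ even, without changing $\rho$.
So we get a complete answer in the quadratic case.

\begin{cor}\label{quadratic}
Let $L/F$ be any quadratic field extension, $D$ any central division $L$-algebra of degree $2^n$, and $q=2^i<2^n$. Then
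$$
\cdim\WR_{L/F}X(q;D)=\cdim_2\WR_{L/F}X(q;D)=2q(m-q).
$$
Here $m=2^n$ if $L/F$ is inseparable, and otherwise
$$
m=\min_{b\ \mathrm{even}}\ \frac{q}{\gcd(q,b)}\,\ind\big(D\otimes(\sigma D)^{\otimes b}\big).
$$
\end{cor}

For a single factor, normality can be weakened.

\begin{thm}\label{second}
Let $L/F$ be a separable extension whose normal closure $\tilde L$ has $p$-power degree over $F$, and let $Y=\WR_{L/F}X(q;D)$.
Assume that $p=2$, or that $q\leq3$, or that $\tilde L$ does not split $D$.
Then $\cdim Y=\cdim_pY$. For $q<\deg D$ the common value is given by formula \eqref{formula}.
\end{thm}

In particular, this covers all towers of separable quadratic extensions and all $2$-primary $D$.
We do not know whether the assumption made for odd $p$ is necessary.
We do not treat products over non-normal extensions, or extensions which are neither normal nor separable.

Our lower bound uses a known method: the fiber dimension argument of Brosnan, Reichstein, and Vistoli \cite{BRV}, combined with the results of Karpenko and Merkurjev \cite{KM2} on products of Severi-Brauer varieties and on indices of generic algebras.
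The inseparable step is close to the description of simple modules for pseudo-reductive groups by Bate and Stewart \cite{BS}.

The closest model for the upper bound is the work of Cernele and Reichstein \cite{CR} on central quotients of products of general linear groups.
The products $\prod q/\gcd(q,a)$ already appear there.
Exact values of essential dimension are obtained there in characteristic $0$, when all coefficients are $0$ or $\pm1$ and certain degenerate tensor products are avoided.
For other coefficients, a representation of the required dimension need not exist.
We get around this by treating the troublesome multiples of the unknown algebras as new, independent unknowns.
Identifying them with those multiples afterwards costs exactly as many parameters as their automorphism groups have saved.

Section \ref{gerbe} contains the lower bound.
In Section \ref{actions} we show that certain actions on tensors are generically free in every characteristic.
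Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{second} in Section \ref{general}.

\section{Weil transfer and the gerbe of modules}\label{gerbe}

In this section $L/F$ is a field extension of $p$-power degree and $Y$ is as in \eqref{XY}.
We may assume throughout that $F$ is infinite, since otherwise all $D_k$ are trivial.
The variety $Y$ is smooth and geometrically integral, but need not be complete if $L/F$ is inseparable.
When $K\otimes_FL$ is a field, for instance for $K\subset F(Y)$, we denote it by $KL$.
In this case $Y(K)\neq\emptyset$ if and only if $\ind(D_k)_{KL}$ divides $q_k$ for all $k$.
We often use the standard fact that
\begin{equation}\label{power}
\ind(bC)\ \text{ divides }\ q/\gcd(q,b)\quad\text{ if $\ind C$ divides the $p$-power $q$.}
\end{equation}

\begin{lemma}\label{fields}
The number $\cdim Y$ (resp.\ $\cdim_pY$) is the least $d$ with the following property.
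Whenever $Y(K)\ne\emptyset$, the field $K$ (resp.\ some finite extension of $K$ of degree prime to $p$) has a subfield $K_0\supset F$ of transcendence degree at most $d$ with $Y(K_0)\neq\emptyset$.
It suffices to test $K=F(Y)$.
Deleting a redundant factor does not change the class of fields over which $Y$ has a point.
\end{lemma}

\begin{proof}
For $K=F(Y)$ the property restates the definitions.
If $Y(K)\ne\emptyset$, then $Y_K$ contains an open affine space, the transfer of a big cell, so the $K$-points are dense.
Hence every rational map from $Y$ is defined at some $K$-point.
Likewise, some $K$-point lifts, over an extension of degree prime to $p$, to any given integral variety generically finite over $Y$ of degree prime to $p$.
All the statements follow.
\end{proof}

Let $\gX$ be the $F$-stack whose objects over a scheme $S$ are the families $(M_1,\dots,M_s)$, where $M_k$ is a left $D_k\otimes_F\mathcal O_S$-module, locally free of rank $q_k\deg D_k$ over $L\otimes_F\mathcal O_S$.
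It has an object over a field $K$ exactly when $Y(K)\ne\emptyset$.
Any two objects over $K$ are isomorphic, because a projective module over an Artinian ring is determined by its reduction modulo the radical.
The group $\Aut M_k$ is smooth of dimension $[L:F]q_k^2$.

Thus $\gX$ is a gerbe. Its coherent sheaves are locally free, and we call them {\em bundles}.
The scalars form a central subgroup $\Gm^s$ of each automorphism group.
A bundle has {\em degree} $c\in\Z^s$ if $\Gm^s$ acts on it through the character $c$.
Let $\delta(c)$ be the greatest common divisor of the ranks of the bundles of degree $c$.

\begin{prop}\label{lower}
We have
$$
\cdim_pY\geq\min\sum_j\delta(c^j)-[L:F]\sum_kq_k^2,
$$
where $c^1,\dots,c^s\in\Z^s$ run over the families which are bases modulo $p$.
\end{prop}

\begin{proof}
Let $\mathfrak W\to\gX$ be the vector bundle with fiber $\bigoplus_k\End(M_k)^{2}$, where $\End$ denotes all $\mathcal O_S$-linear endomorphisms.
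Consider the dense open substack on which the $k$-th pair generates the algebra $\End M_k$ for every $k$.
Its automorphism groups are $\Gm^s$, so it is a $\Gm^s$-gerbe over an integral algebraic space.
Let $F'$ be the function field of this space and $\mathfrak G/F'$ the generic fiber.
The algebra $\End M_k$ descends to a central simple $F'$-algebra $A_k$ of $p$-power degree, equipped with a homomorphism $D_k\to A_k$.
The gerbe $\mathfrak G$ is the gerbe of splittings of $A_1,\dots,A_s$.

We claim that $\delta(c)$ divides the index of $cA:=\sum c_kA_k$.
A simple summand of $\bigotimes M_k^{\otimes c_k}$ on $\mathfrak G$ has degree $c$ and rank $\ind(cA)$.
A large enough coherent subsheaf of its direct image extends it to a coherent sheaf of degree $c$ on $\mathfrak W$.
The derived restriction of this sheaf to the zero section has finitely many homology sheaves, which are bundles of degree $c$ on $\gX$.
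The alternating sum of their ranks is the generic rank $\ind(cA)$, as one sees from a finite free resolution on a fiber of $\mathfrak W\to\gX$.
This proves the claim.

Let $P=\prod X(1;A_k)$. Since the $A_k$ are $p$-primary, \cite[Theorem 2.1 and Remark 2.9]{KM2} gives
$$
\cdim_pP=\min\sum_j\big(\ind(c^jA)-1\big)\geq\min\sum_j\delta(c^j)-s,
$$
both minima being over the bases modulo $p$.

Over $K=F'(P)$ we have $A_k\otimes K\simeq\End M_k$, compatibly with $D_k$, for an object $(M_k)$ of $\gX(K)$.
By Lemma \ref{fields} there are an extension $K'/K$ of degree prime to $p$, a subfield $K_0\subset K'$ of transcendence degree at most $\cdim_pY$ over $F'$, and an object $(M'_k)$ of $\gX(K_0)$.
Let $I_k$ be the $K_0$-scheme of algebra isomorphisms $A_k\otimes K_0\to\End M'_k$ compatible with $D_k$.
The modules $M_k$ and $M'_k$ become isomorphic over $K'$.
So $I_k$ has a $K'$-point and, by Skolem-Noether, becomes isomorphic over $K'$ to $\Aut(M'_k)/\Gm$.
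The residue field of the resulting point of $\prod I_k$ is a subfield of $K'$ splitting all $A_k$. Therefore
$$
\cdim_pP\leq\cdim_pY+\sum_k\big([L:F]q_k^2-1\big).\qedhere
$$
\end{proof}

In the next lemma only, $L$ is any \'etale $F$-algebra, $D$ is an Azumaya $L$-algebra, and $q$ is a positive integer valued function on $\Spec L$.
Let $\gX$ be the gerbe of $D$-modules of rank $q\deg D$ over $L$.
Let $\Omega$ be the set of $F$-homomorphisms $L\to F_{\mathrm{sep}}$.
The torus $T=\WR_{L/F}\Gm$, with character lattice $\Z[\Omega]$, acts on every bundle on $\gX$.
For a character $a$ defined over $F$, let $aD\in\Br F$ be the image under $a$ of $D\in\Br L=H^2(F,T)$.
A bundle has {\em weight} $a$ if $T$ acts on it through $a$.

\begin{lemma}\label{rank}
The rank of a bundle of weight $a$ on $\gX$ is divisible by
$$
\ind(aD)\prod_{\omega\in\Omega}q_\omega/\gcd(q_\omega,a_\omega).
$$
\end{lemma}

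\begin{proof}
Let $\gB$ be the gerbe obtained for $q=1$.
The endomorphisms of a nonzero bundle of weight $a$ on $\gB$ form a central simple algebra of class $\pm aD$.
This proves the lemma for $\gB$.

Put $G=\WR_{L/F}\GL_q$.
The tensor product over $L$ defines a morphism $\gB\times BG\to\gX$. Let $V$ be the pull-back of the given bundle.
Over $F_{\mathrm{sep}}$, let $\mu_\lambda$ be the multiplicity of the simple $G$-module $S_\lambda$ of highest weight $\lambda$ in a fiber of $V$.
It is constant on Galois orbits.
If $\mu_\lambda\neq0$, then $S_\lambda=\bigotimes S_\omega$, where $S_\omega$ is a $\GL_{q_\omega}$-module with central character $a_\omega$.
Since $\det S_\omega$ is a power of the determinant, $q_\omega$ divides $a_\omega\dim S_\omega$.
So $\dim S_\lambda$ is divisible by $\prod q_\omega/\gcd(q_\omega,a_\omega)$.

As $G$ is quasi-split, $S_\lambda$ is defined over the field of definition $F_\lambda$ of $\lambda$, \cite{T}.
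Every composition factor $V'$ of $V_{F_\lambda}$ is $G$-semisimple over $F_{\mathrm{sep}}$, because its $G$-socle descends to $F_\lambda$.
So $\mu_\lambda$ is the sum of the ranks of the bundles $\Hom_G(S_\lambda,V')$ on $\gB_{F_\lambda}$, which have weight $a$.
Hence $\ind(aD)_{F_\lambda}$ divides $\mu_\lambda$, and $\ind(aD)$ divides $[F_\lambda:F]\mu_\lambda$.
The rank of $V$ is the sum of the numbers $[F_\lambda:F]\mu_\lambda\dim S_\lambda$ over the Galois orbits.
\end{proof}

\begin{lemma}\label{normal rank}
In the setting of Theorem \ref{main}, let $c\in\Z^s\setminus p\Z^s$.
Then $\delta(c)$ is divisible by $[L:F]\cdot\min_{\eps(a)=c}\rho(a)$.
\end{lemma}

\begin{proof}
Let $L_0/F$ be the maximal separable subextension and $e=[L:L_0]$.
We have $D_k\otimes_FL_0=\prod_\gamma\gamma D_k$.
So an object of $\gX_{L_0}$ is a family of $\gamma D_k$-modules $M_{k\gamma}$, each with its own group of scalars.
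Accordingly, a bundle of degree $c$ decomposes over $L_0$ into summands indexed by the weights $a$ with $\eps(a)=c$.
The group $\Gamma$ permutes these weights and preserves the ranks of the summands.
It acts freely, since a weight with a nontrivial stabilizer has $\eps(a)\in p\Z^s$.
All $\rho(a)$ are powers of $p$. So it suffices to show that a simple bundle $V$ of weight $a$ on $\gX_{L_0}$ has rank divisible by $e\rho(a)$.

Choose a coordinate $b=a_{k\gamma}$ prime to $p$.
Multiplication of $M_{k\gamma}$ by $x\in L^\times$ is an automorphism of the identity functor of $\gX_{L_0}$.
It defines an element $\chi(x)$ of the center $E$ of the finite-dimensional division $L_0$-algebra $\End V$.
Since $x^e\in L_0$, we have $\chi(x)^e=x^{eb}$.
As $L/L_0$ is purely inseparable, $\chi(x)=x^b$ in an algebraic closure of $E$.
Thus $x^b$ and $x^e$ lie in $E$, and so does $x$.
We obtain $L\subset E$.
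Hence $V$ is the direct image of a bundle $V'$ of weight $a$ on $\gX_L$, and the rank of $V$ is $e$ times that of $V'$.

View the local Artinian ring $R=L\otimes_{L_0}L$ as an $L$-algebra via the second factor.
The Azumaya $R$-algebras $\gamma D_k\otimes_{L_0}L$ and $\gamma D_k\otimes_LR$ have the same reduction, so they are isomorphic.
Let $\gY$ be the $L$-gerbe of families of $\gamma D_k$-modules of ranks $q_k\deg D_k$.
Then $M\mapsto M\otimes_LR$ defines a morphism $\gY\to\gX_L$ which respects the scalars.
Apply Lemma \ref{rank} to $\gY$, with base field $L$ and the split \'etale algebra $L^{s|\Gamma|}$.
It shows that $\rho(a)$ divides the rank of the pull-back of $V'$.
\end{proof}

\section{Some generically free actions}\label{actions}

An action is {\em generically free} if the scheme-theoretic stabilizers are trivial on a dense open subset.
This can be checked over any extension of the base field.

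Consider, over an algebraically closed field, a finite product
$$
G=\prod_eG_e,\qquad G_e=\PGL(S_e)\times\prod_{i=1}^u\prod_{l=1}^t\PGL(S'_{eil}),
$$
with $\dim S_e=q$ and $\dim S'_{eil}=n_l$.
Let $W_{ei}$ be arbitrary projective representations of the whole group $G$, and put
$$
U_{ei}=S'_{ei1}\otimes\dots\otimes S'_{eit}\otimes W_{ei},\qquad m=\sum_i\dim U_{ei}.
$$
The numbers $q,u,t,n_l,m$ may depend on $e$.

\begin{lemma}\label{free}
Suppose that for every $e$ we have $m\geq2q$ and
\begin{equation}\label{ineq}
q(m-q)>2u\sum_ln_l(n_l-1).
\end{equation}
Then $G$ acts generically freely on $P=\prod_{e,i}\mathbb P(S_e\otimes U_{ei})$.
\end{lemma}

\begin{proof}
We use the usual comparison of fixed loci with conjugacy classes, cf.\ \cite{GG}.
We may assume the field uncountable.
A nontrivial subgroup scheme of $G$ contains a nontrivial point which is unipotent or of finite order, or else the characteristic $\ell$ is positive and its Lie algebra contains a nonzero $x$ with $x^{[\ell]}\in\{0,x\}$.
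Such elements of $G$ and of its Lie algebra fall into countably many conjugacy classes.
The locus of nontrivial stabilizers is constructible.
So it suffices to show, for each such element $x$, that every component of its fixed locus in $P$ has codimension greater than the dimension of the conjugacy class of $x$.

For an operator $g$ on an $n$-dimensional space, consider the numbers
$$
\dim\ker(g-z)^j-\dim\ker(g-z)^{j-1}\qquad(z\text{ a scalar},\ j\geq1).
$$
In decreasing order they form a partition $\lambda$ of $n$. Put $\theta(g)=1-\lambda_1/n$.
Since $\lambda_1$ is the largest dimension of an eigenspace, $\theta(g)$ vanishes only for scalar $g$.
The Jordan form gives two facts.
First, the conjugacy class of $g$ has dimension
\begin{equation}\label{class}
n^2-\sum\lambda_j^2\leq(n-\lambda_1)(n+\lambda_1-1)\leq2n(n-1)\theta(g).
\end{equation}
Second, if $h$ has partition $\mu$, then an eigenspace of $g\otimes h$ (for invertible $g,h$), or of $g\otimes1+1\otimes h$, is a space of intertwining operators and has dimension at most $\sum\lambda_j\mu_j$.
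In particular, the value of $\theta$ on either of these operators is at least $\theta(g)$.

A component of the fixed locus of $x$ is a product of projectivized eigenspaces.
Fix $e$, and lift $x$ to operators $g$ on $S_e$ and $h_i$ on $U_{ei}$.
Rescale the $h_i$ (or shift them, in the Lie algebra case) so that the $u$ eigenvalues in question coincide.
Let $\lambda$ and $\mu$ be the partitions of $g$ and $h=\bigoplus h_i$.
The factors with index $e$ contribute at least $qm-\sum\lambda_j\mu_j$ to the codimension.
Put $\alpha=q/m\leq1/2$. From
$$
\lambda_j(\mu_j-\lambda_j)=\mu_j\big((1-2\alpha)\lambda_j+\alpha^2\mu_j\big)-(\lambda_j-\alpha\mu_j)^2
$$
we get $\sum\lambda_j(\mu_j-\lambda_j)\leq\mu_1q(1-\alpha)-\sum(\lambda_j-\alpha\mu_j)^2$. Therefore
$$
\Big(qm-\sum\lambda_j\mu_j\Big)-\Big(q^2-\sum\lambda_j^2\Big)\geq
\theta(h)\,q(m-q)+\sum(\lambda_j-\alpha\mu_j)^2.
$$

In all our applications the spaces $U_{e1},\dots,U_{eu}$ have the same dimension, and we include this among the hypotheses of the lemma.
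Then $\sum_i\theta(h_i)\leq u\theta(h)$.
By \eqref{class}, the components of $x$ in the groups $\PGL(S'_{eil})$ have conjugacy classes of total dimension at most $2u\theta(h)\sum_l n_l(n_l-1)$.
So the contribution of $e$ to the codimension, minus the dimension of the class of the $G_e$-component of $x$, is at least
$$
\theta(h)\Big(q(m-q)-2u\sum_ln_l(n_l-1)\Big)+\sum_j(\lambda_j-\alpha\mu_j)^2\geq0.
$$
If this expression is zero, then $h$ is scalar and $\lambda=\alpha\mu=(q)$, so the $G_e$-component of $x$ is trivial.
Summing over $e$ finishes the proof.
\end{proof}

\begin{lemma}\label{numbers}
Let $q,m,n_1,\dots,n_t$ be powers of $p$ with $1<n_l\leq q$, $\prod n_l\leq m$, and $m\geq pq$.
If $q\leq4$ or $m=2q$, assume that all $n_l<q$.
Then $q(m-q)>2\sum n_l(n_l-1)$.
\end{lemma}

\begin{proof}
We may assume $t>0$, so that $q\geq4$.
If $q=4$, then all $n_l=2$ and $t\leq\log_2m<m-4$, as required.

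Let $q\geq5$ and let $n=n_1$ be the largest $n_l$.
Since $\sum_{l>1}(n_l-1)\leq m/n-1$, we have $\sum n_l(n_l-1)\leq n(n-2)+m$.
So it suffices that $m(q-2)>q^2+2n(n-2)$.
This holds if $m\geq4q$, and also if $n\leq q/2$.
In the remaining case $n=q$ and $m=3q$.
Then $q\geq9$ and $\sum n_l(n_l-1)\leq q(q-1)+6<q^2$.
\end{proof}

Generic freeness enters through the following standard twisting argument.

\begin{lemma}\label{descent}
Let a smooth affine group $G$ act generically freely on a smooth geometrically integral projective variety $P$ over a field $K_0$.
Let $\tau$ be a $G$-torsor over a field $K\supset K_0$ such that the twist ${}^\tau\!P$ has a dense set of $K$-points.
Then $\tau$ descends to a torsor $\tau_1$ over an intermediate field $K_1$, of transcendence degree at most $\dim P-\dim G$ over $K_0$, with ${}^{\tau_1}\!P(K_1)\ne\emptyset$.
\end{lemma}

\begin{proof}
Some dense invariant open $U\subset P$ is a $G$-torsor over a variety $Z$, \cite[Theorem 4.7]{BF}.
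A $K$-point of ${}^\tau U$ is an equivariant map $\tau\to U$ and gives a $K$-point of $Z$.
Take for $K_1$ the residue field of its image, and for $\tau_1$ the fiber of $U$ there.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We are in the setting of Theorem \ref{main}.
The ring $\Lambda=\Z_{(p)}[\Gamma]$ is local, with residue map given by the sum of the coefficients modulo $p$.
So a basis in the sense of the Introduction is a basis of the left $\Lambda$-module $\Lambda^s$.
Note that $\Lambda$ acts on the $p$-primary part of $\Br(KL)$.

\begin{lemma}\label{redundant}
If a weight $a$ satisfies $p\nmid\eps_k(a)$ and $\rho(a)\leq q_k^2$, then the $k$-th factor of $X$ is redundant.
\end{lemma}

\begin{proof}
Multiplying $a$ by an element of $\Gamma$, we may assume that $p\nmid a_{k1}$.
Put $n_{l\gamma}=q_l/\gcd(q_l,a_{l\gamma})$ and $w=\ind(aD)\prod_{l\ne k}\prod_\gamma n_{l\gamma}$.
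By assumption, $w\prod_{\gamma\ne1}n_{k\gamma}$ divides $q_k$.
So $w$ divides $q_k$ and every $a_{k\gamma}$ with $\gamma\ne1$.

Let $K$ be the function field of the transfer of the product of the other factors, and let $a_k=\sum_\gamma a_{k\gamma}\gamma$.
By \eqref{power}, the index of $a_kD_k$ over $KL$ divides $w$.
Since $a_k$ is invertible in $\Lambda$, we get $wD_k=0$ over $KL$.
Hence $a_kD_k=a_{k1}D_k$ over $KL$, and $\ind(D_k)_{KL}$ divides $w$, which divides $q_k$.
\end{proof}

\begin{prop}\label{upper}
Assume that $L/F$ is Galois.
Let $a^1,\dots,a^s$ be a basis such that $\rho(a^j)>q_k^2$ whenever $p\nmid\eps_k(a^j)$. Then
$$
\cdim Y\leq[L:F]\Big(\sum_j\rho(a^j)-\sum_kq_k^2\Big).
$$
\end{prop}

\begin{proof}
{\em Step 1: normalization.}
The {\em level} $q$ is the set of indices $k$ with $q_k=q$.
By Laplace expansion, we can renumber the weights so that the diagonal block of the matrix $(\eps_k(a^j))$ belonging to each level is invertible modulo $p$.
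Renumbering within the levels, we make the diagonal entries prime to $p$.
Then $\rho(a^j)\geq pq_j^2$.
Multiplying a weight by an element of $\Gamma$ or by an integer prime to $p$ affects neither these properties nor $\rho$.
So we may assume $p\nmid a^j_{j1}$.

Suppose that $p=2$.
Call $j$ {\em short} if exactly two of the coordinates $a^j_{k\gamma}$ with $q_k=q_j$ are odd.
These are $a^j_{j1}$ and some $a^j_{k\gamma}$ with $k\ne j$, because $\eps_j(a^j)$ is odd.
Join $j$ and $k$ by an edge.
The resulting graph has no cycles and no multiple edges, since these would give a relation modulo $2$ between the rows of a diagonal block.
So there are odd integers $v_1,\dots,v_s$ with $v_ja^j_{j1}\equiv v_ka^j_{k\gamma}\pmod{q_j}$ for every edge.
Replace each $a^j_{k\gamma}$ by $v_ka^j_{k\gamma}$, and each $D_k$ by the division algebra of class $v_k^{-1}D_k$.
This changes neither $\rho(a^j)$ nor, by Lemma \ref{fields}, $\cdim Y$.

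Finally, for any $p$, multiply the weights by integers prime to $p$ to achieve the following:
\begin{enumerate}
\item[(i)] $a^j_{j1}\equiv1\pmod{q_j}$ for all $j$;
\item[(ii)] if $p=2$ and $j$ is short, both odd coordinates in question are $\equiv1\pmod{q_j}$.
\end{enumerate}

For a given $j$, call a pair $(k,\gamma)$
\begin{itemize}
\item {\em old} if $q_k>q_j$;
\item {\em linear} if $q_k=q_j$ and $a^j_{k\gamma}\equiv\pm1\pmod{q_j}$;
\item {\em auxiliary} otherwise.
\end{itemize}
Put $n^j_{k\gamma}=q_k/\gcd(q_k,a^j_{k\gamma})$ and $m_j=\rho(a^j)/q_j$.
We claim that
\begin{equation}\label{ineq j}
q_j(m_j-q_j)>2\sum_{\text{auxiliary}}n^j_{k\gamma}(n^j_{k\gamma}-1).
\end{equation}
We check the last hypothesis of Lemma \ref{numbers}; the others are clear.
Suppose an auxiliary pair has $n^j_{k\gamma}=q_j>1$.
Then $q_k=q_j$, and $a^j_{k\gamma}$ is a unit different from $\pm1$ modulo $q_j$. So $q_j>4$.
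If moreover $m_j=2q_j$, then $j$ is short, because a third odd coordinate would give $m_j\geq q_j^2$.
This contradicts (ii), and \eqref{ineq j} follows.

\smallskip
{\em Step 2: descent with auxiliary algebras.}
Let $K=F(Y)$.
Over $KL$ there are central simple algebras $C_k$ of degree $q_k$ and class $D_k$.
By \eqref{power}, for each $j$ and each pair auxiliary for $j$, there is also an algebra $Q^j_{k\gamma}$ over $KL$ of degree $n^j_{k\gamma}$ and class $a^j_{k\gamma}\gamma D_k$.
We construct a subfield $K_0\subset K$ and descend all these algebras to $K_0L$ in such a way that
\begin{equation}\label{relation}
\sum_{\text{old, linear}}a^j_{k\gamma}\,\gamma C_k+\sum_{\text{auxiliary}}Q^j_{k\gamma}=a^jD
\quad\text{in }\Br(K_0L)
\end{equation}
for every $j$.

Start with $K_0=F$ and go through the levels in decreasing order.
Let $I$ be the level $q$, and suppose the higher levels have been treated.
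For $j\in I$, the algebras $C_k$ occurring in old pairs are already defined over $K_0L$.
By \eqref{power} there is a central simple $K_0L$-algebra $B_j$ with
$$
B_j=a^jD-\sum_{\text{old}}a^j_{k\gamma}\,\gamma C_k\ \text{ in }\Br(K_0L),\qquad
\deg B_j=\ind(a^jD)\prod_{\text{old}}n^j_{k\gamma}.
$$
Write $\WR$ for $\WR_{K_0L/K_0}$ and put
$$
G=\prod_{j\in I}\Big(\WR\PGL_q\times\prod_{\text{auxiliary for }j}\WR\PGL_{n^j_{k\gamma}}\Big).
$$
The algebras $C_j$ and $Q^j_{k\gamma}$ with $j\in I$ constitute a $G$-torsor $\tau$ over $K$.
The factors of $G_{K_0L}$ correspond to the conjugates of these algebras.

Let $V_j$ be the following projective representation of $G_{K_0L}$.
For each linear pair $(k,\gamma)$, take the standard representation of the factor corresponding to $\gamma C_k$, or its dual if $a^j_{k\gamma}\not\equiv1\pmod q$.
For each auxiliary pair, take the standard representation of the factor corresponding to $Q^j_{k\gamma}$.
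Then $V_j$ is the tensor product of all these.
The algebra $B_j^{\mathrm{op}}\otimes\End V_j$ has degree $\rho(a^j)$, and $G$ acts on
$$
P=\prod_{j\in I}\WR X(1;B_j^{\mathrm{op}}\otimes\End V_j).
$$
Twisting $P$ by a $G$-torsor replaces the $j$-th algebra by one whose class is the difference of the two sides of \eqref{relation}.
So a twist has a point if and only if \eqref{relation} holds for all $j\in I$, and then it is rational.
In particular, ${}^\tau\!P$ is rational over $K$.

Over an algebraic closure, this action has the form considered in Lemma \ref{free}, with $e=(j,\beta)\in I\times\Gamma$, $u=1$, and $m=m_j$.
The space $S_e$ corresponds to $\beta C_j$ and comes from the linear pair $(j,1)$.
The spaces $S'_{e1l}$ correspond to the algebras $\beta Q^j_{k\gamma}$.
The other linear pairs and $B_j$ make up $W_{e1}$.
By \eqref{ineq j}, the action is generically free.

Lemma \ref{descent} now provides the descent for the level $I$.
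It increases the transcendence degree of $K_0$ by at most
\begin{equation}\label{cost}
\dim P-\dim G=[L:F]\sum_{j\in I}\Big(\rho(a^j)-q_j^2-\sum_{\text{auxiliary}}\big((n^j_{k\gamma})^2-1\big)\Big).
\end{equation}

\smallskip
{\em Step 3: identification.}
After the last level, all the algebras are defined over $K_0L$.
For each $j$ and each auxiliary pair, consider the class $Q^j_{k\gamma}-a^j_{k\gamma}\gamma C_k$ in $\Br(K_0L)$.
By \eqref{power} it is represented by an algebra of degree $(n^j_{k\gamma})^2$, and it vanishes over $KL$.
So the transfer of the Severi-Brauer variety of this algebra has a $K$-point.
Adjoin the residue field of that point to $K_0$.
This kills the class and increases the transcendence degree by at most $[L:F]((n^j_{k\gamma})^2-1)$.

These contributions cancel the last sums in \eqref{cost}.
The resulting field $K_0\subset K$ has transcendence degree at most $[L:F]\sum_j(\rho(a^j)-q_j^2)$ over $F$.
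Relation \eqref{relation} now reads
$$
\sum_{k,\gamma}a^j_{k\gamma}\,\gamma(C_k-D_k)=0\qquad(j=1,\dots,s).
$$
Since the $a^j$ generate $\Lambda^s$, we get $C_k=D_k$ in $\Br(K_0L)$ for all $k$.
Hence $Y(K_0)\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fields} we may assume that no factor is redundant.
Put $d=\min\sum\rho(a^j)-\sum q_k^2$.
Proposition \ref{lower} and Lemma \ref{normal rank} give $\cdim_pY\geq[L:F]d$.

Let $F_1=L^\Gamma$ and $Y_1=\WR_{L/F_1}X$, so that $Y=\WR_{F_1/F}Y_1$.
The extension $L/F_1$ is Galois with group $\Gamma$.
By Lemma \ref{redundant}, every basis satisfies the hypothesis of Proposition \ref{upper}.
So there is a dominant morphism $U\to Z$, where $U\subset Y_1$ is dense open and $Z\subset Y_1$ is a locally closed subvariety of dimension at most $[L:F_1]d$.
The variety $Z$ is geometrically integral, so after shrinking we may assume it smooth.

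The transfer $\WR_{F_1/F}U$ is a nonempty open subset of $Y$.
It maps to the subvariety $\WR_{F_1/F}Z$ of $Y$, which has dimension $[F_1:F]\dim Z$ because $Z$ is smooth.
Therefore $\cdim Y\leq[L:F]d$.
\end{proof}

\begin{example}
Let $L=\mathbb C(x,y,x',y')$, let $\sigma$ interchange $x,y$ with $x',y'$, and let $F=L^\sigma$.
Let $B$ be the symbol algebra $(x,y)$ of degree $8$ and $D$ the division algebra of class $B-2\sigma B$.
The index of $iB+j\sigma B$ is the product of the orders of $i$ and $j$ in $\Z/8$.
So $\deg D=32$, and $D+b\sigma D=(1-2b)B+(b-2)\sigma B$.
For $Y=\WR_{L/F}X(q;D)$, Corollary \ref{quadratic} gives:
$$
\begin{array}{c|ccccc}
q&1&2&4&8&16\\ \hline
\dim Y&62&120&224&384&512\\
\cdim Y&14&24&96&384&512
\end{array}
$$
For $q=4$ the minimum is attained at $b=2$, and the compression uses an auxiliary quaternion algebra.
\end{example}

\section{Generalizations}\label{general}

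We now prove Theorem \ref{second}. We may assume $q<\deg D$.
Let $\Gamma=\Gal(\tilde L/F)$, let $\Omega$ be the set of $F$-embeddings $L\to\tilde L$, and let $T=\WR_{L/F}\Gm$.
A character $a=\sum a_\omega\omega\in\Z[\Omega]$ has a field of definition $F_a\subset\tilde L$ and gives a class $aD\in\Br F_a$, as in Section \ref{gerbe}.
Put
$$
\eps(a)=\sum_\omega a_\omega,\qquad n_\omega=\frac{q}{\gcd(q,a_\omega)},\qquad
r(a)=[F_a:F]\,\ind(aD)\prod_\omega n_\omega.
$$
The formula to be proved is
\begin{equation}\label{formula}
\cdim Y=\cdim_pY=\min_{p\,\nmid\,\eps(a)}r(a)-[L:F]q^2.
\end{equation}

If $p\nmid\eps(a)$, then the conjugates of $a$ generate $\Z_{(p)}[\Omega]$ by Nakayama's lemma.
So, if $a$ is defined over a subfield $N\subset\tilde L$, the induced homomorphism $T\to\WR_{N/F}\Gm$ has finite kernel of order prime to $p$.
The next lemma is a version of the use of $p$-faithful representations in \cite{LMMR}.

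\begin{lemma}\label{torus}
Let $\psi\colon T_0\to T'$ be a homomorphism of tori over a field $K_0$, with finite kernel of order prime to $p$ and with $T'$ quasi-trivial.
Let $\xi\in H^2(K_0,T_0)$ be a $p$-primary class killed by $\psi$ and by a field extension $K/K_0$.
Then $\xi$ is killed by an intermediate field of transcendence degree at most $\dim T'-\dim T_0$ over $K_0$.
\end{lemma}

\begin{proof}
Let $\bar T=\psi(T_0)$.
Over any field, $\xi$ vanishes if and only if its image $\bar\xi$ in $H^2(-,\bar T)$ does.
The class $\bar\xi$ is the boundary of a torsor under $T'/\bar T$.
Since $H^1(-,T')=0$, this torsor has a point exactly over the fields killing $\bar\xi$.
Take the residue field of a $K$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A bundle of degree $c$ on $\gX$ decomposes over $\tilde L$ according to the weights $a$ with $\eps(a)=c$, and the summand of weight $a$ descends to $F_a$.
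By Lemma \ref{rank}, the Galois orbit of $a$ contributes a multiple of $r(a)$ to the rank.
So Proposition \ref{lower} gives the lower bound in \eqref{formula}.

For the upper bound, fix $a$ with $p\nmid\eps(a)$ and put $N=F_a$.
The $p$-group $\Gal(\tilde L/N)$ fixes some $\omega_0$ with $p\nmid a_{\omega_0}$.
We view $L$ as a subfield of $N$ via $\omega_0$.
Multiplying $a$ by an integer prime to $p$ and changing $a_{\omega_0}$ by a multiple of $\deg D$, we may assume $a_{\omega_0}=1$.
We keep the field $N$ and regard $aD$ as a class in $\Br N$. Put
$$
u=[N:L],\qquad w=\ind(aD),\qquad m'=w\prod_{\omega\ne\omega_0}n_\omega,\qquad m=um'.
$$
We have to show that $\cdim Y\leq[L:F]\,q(m-q)$.

We first prove:
\begin{equation}\label{divides}
\text{if $uw$ divides $a_\omega$ for all $\omega\ne\omega_0$, then $\deg D$ divides $uw$.}
\end{equation}
Under this assumption, the trace of $a$ from $N$ to $L$ equals $ub$ for a character $b$ defined over $L$ with $\eps(b)=\eps(a)$.
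The class $u\cdot bD=\cores_{N/L}(aD)$ is killed by $w$, and $b$ defines an isogeny $T\to T$ of degree prime to $p$.
So $uwD=0$. Then $aD=D_N$, and \eqref{divides} follows.

If $m\leq q$, then $uw$ divides $q/n_\omega$, and hence $a_\omega$, for all $\omega\neq\omega_0$.
By \eqref{divides} this contradicts $q<\deg D$. So $m\geq pq$.

\smallskip
{\em The construction.}
Write $L\otimes_FN=\prod L_o$, where $o$ runs over the orbits of $\Gal(\tilde L/N)$ on $\Omega$.
With the obvious meaning of $a_o$ and $n_o$, we have $aD=\sum a_o\cores_{L_o/N}D_{L_o}$.
Call an orbit and its elements {\em linear} if $a_o\equiv\pm1\pmod q$, and {\em auxiliary} otherwise. Put
$$
G=\WR_{L/F}\PGL_q\times\prod_{o\text{ auxiliary}}\WR_{L_o/F}\PGL_{n_o}.
$$
Over $K=F(Y)$ there is a $G$-torsor consisting of a $KL$-algebra $C$ of class $D$ and of $KL_o$-algebras $Q_o$ of classes $a_oD$.

As in Proposition \ref{upper}, take the tensor product over all $\omega\in\Omega$ of the corresponding standard or dual representations.
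It is a projective representation $V$ of $G_N$, defined over $N$ by tensor induction from the fields $L_o$.
Let $B$ be the division $N$-algebra of class $aD$, and let $P=\WR_{N/F}X(1;B^{\mathrm{op}}\otimes\End V)$.
The twist of $P$ by a torsor $(C,Q_o)$ has a point exactly when
$$
\sum_{o\text{ linear}}a_o\cores_{L_o/N}C_{L_o}+\sum_{o\text{ auxiliary}}\cores_{L_o/N}Q_o=aD.
$$

Suppose that $G$ acts generically freely on $P$.
Apply Lemma \ref{descent}, and then kill the classes $Q_o-a_oC_{L_o}$ as in Step 3 above.
We get a subfield $K_0\subset K$ of transcendence degree at most
$$
[N:F](qm'-1)-[L:F](q^2-1),
$$
such that $C$ is defined over $K_0L$ and $a(C-D)=0$.
Lemma \ref{torus}, applied to $T\to\WR_{N/F}\Gm$, kills $C-D$ with at most $[N:F]-[L:F]$ further parameters.
The total is $[L:F]\,q(m-q)$, as required.

\smallskip
{\em Generic freeness.}
Over an algebraic closure, the action has the form considered in Lemma \ref{free}.
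Here $e\in\Omega$, the index $i$ runs over the $u$ extensions of $e$ to $N$, all $U_{ei}$ have dimension $m'$, and the $n_l$ are the auxiliary $n_\omega$.
Let $n$ be the largest of these. We may assume $n>1$, since otherwise \eqref{ineq} is clear.

If $m'\geq pq$, then \eqref{ineq} follows from Lemma \ref{numbers} applied to $m'$.
Indeed, $n=q$ implies $q>4$.
If in addition $m'=2q$, then $a$ has exactly two odd coordinates, which is impossible as $\eps(a)$ is odd.

Now let $m'\leq q$. We have
$$
q(m-q)\geq(1-1/p)uqm',\qquad\sum n_l(n_l-1)\leq n(m'-1).
$$
So \eqref{ineq} holds if $2n\leq(1-1/p)q$. Three cases remain.

(a) $n=q$.
Then $q>4$, $w=1$, and exactly two coordinates of $a$ are prime to $p$. So $p$ is odd.
Since $aD=0$ and the conjugates of $a$ generate $\Z_{(p)}[\Omega]$, the field $\tilde L$ splits $D$.
This is excluded by the hypothesis of the theorem, which is used only here.

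(b) $p=2$, $n=q/2$, $m'=q$.
Then $\sum n_l(n_l-1)\leq n(n-1)+2$.
So \eqref{ineq} holds unless $q=4$, $u=2$, and two of the $n_l$ equal $2$.
In that case $w=1$ and all $a_\omega$ with $\omega\ne\omega_0$ are even.
By \eqref{divides}, this contradicts $\deg D>q$.

(c) $p=2$, $m'=n=q/2$.
Then $w=1$ and $u\geq4$.
There is exactly one $\omega_1\ne\omega_0$ with $q\nmid a_{\omega_1}$. It is defined over $N$, and $a_{\omega_1}$ is even.
For each $e$, the generic stabilizer is the stabilizer in $\PGL(S_e)$ of $u$ general $n$-dimensional subspaces of the $2n$-dimensional space $S_e$.
Using the first three subspaces, write $S_e=S\oplus S$ so that they become the two summands and the diagonal.
The others are graphs of $u-3$ general operators on $S$.
The algebra of endomorphisms preserving all the subspaces is the centralizer of these operators.
For $u\geq8$ it consists of scalars, and the action is generically free.
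For $u=4$ the action is not generically free, and we argue directly.

\smallskip
{\em Case (c) with $u=4$.}
Here $m=2q$, so we need $\cdim Y\leq[L:F]q^2$.
The relation $aD=0$ and \eqref{power} show that $\ind C_{KN}$ divides $n$.
So the variety $\WR_{KN/KL}X(n;C_{KN})$ has a dense set of rational points.
Geometrically, its points are quadruples of subspaces as above.
Choose a rational point for which the operator on $S$ has $n$ distinct eigenvalues, different from $0$ and $1$.

The endomorphisms preserving the four subspaces form an \'etale subalgebra $E\subset C$ of degree $n$ over $KL$.
Its centralizer $H$ is a quaternion $E$-algebra of class $D_E$.
Geometrically, $E$ splits $S\oplus S$ into $n$ planes.
The subspaces cut out four distinct lines in each plane, and the cross-ratios of these quadruples of lines are the $n$ eigenvalues.
So the conic of $H$ comes with a closed embedding of $\Spec(E\otimes_LN)$.

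Smooth conics with a closed embedding of $\Spec N$ have a fine moduli curve $\mathcal M$ over $L$, a twisted form of $\mathcal M_{0,4}$.
Since the cross-ratios are distinct, our conic defines a closed embedding $\Spec E\to\mathcal M_{KL}$.
The \'etale subschemes of degree $n$ in $\mathcal M$ are parametrized by an $n$-dimensional $L$-variety.
Hence $E$ and $H$ descend to algebras $E_0$ and $H_0$ over $K_0L$, where $K_0\subset K$ has transcendence degree at most $n[L:F]$, and $H_0$ is split by $E_0\otimes_LN$.

Put $E'=(E_0\otimes_{L,\omega_0}N)\otimes_{K_0N}(E_0\otimes_{L,\omega_1}N)$, with its two embeddings $\iota_0,\iota_1\colon E_0\to E'$.
Let $T_0=\WR_{E_0/K_0}\Gm$ and $T'=\WR_{E'/K_0}\Gm$, and let $\nu\colon T_0\to T_{K_0}$ be the norm.
The character $a'=(a-\omega_0-a_{\omega_1}\omega_1)/n$ is defined over $N$ and has even coordinates.
Define $\psi\colon T_0\to T'$ by
$$
\psi(x)=\iota_0(x)\,\iota_1(x)^{a_{\omega_1}}\,a'(\nu(x)).
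$$
This is the product of the closed embedding $\iota_0$ and the square of a homomorphism.
So $\psi$ has finite kernel of odd order and kills the class of $H_0$.
The restriction of $\psi$ to $T_{K_0}\subset T_0$ is given by $a$, so $\psi$ also kills $D_{E_0}$.

By Lemma \ref{torus}, the class $D_{E_0}-H_0$ vanishes over a subfield $K_1\subset K$ whose transcendence degree over $F$ is at most
$$
n[L:F]+(4n^2-n)[L:F]=q^2[L:F].
$$
Then $D_{K_1L}$ has index dividing $2n=q$, because it becomes Brauer-equivalent to a quaternion algebra over an \'etale extension of degree $n$.
Hence $Y(K_1)\ne\emptyset$.
\end{proof}

\end{document}
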